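\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\RM}{\mathbb{RM}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\dvr}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\gnp}[2]{\langle #1,#2\rangle}

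\title{A linear-cost multilevel solver and an optimal interface preconditioner for mixed elasticity on irregular subdomains with arbitrary coefficient jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solver of optimal complexity is developed for the domain decomposition formulation of mixed finite elements for linear elasticity with weak stress symmetry, in two and three dimensions. The subdomains need only be John domains of comparable diameters. Their interfaces may be rough at every scale, their quasi-uniform grids need not match, the shear modulus may jump arbitrarily between them, and the material may be nearly incompressible. Preconditioners are constructed for the interface problem and for the full system. Their condition numbers are independent of the mesh size, the number of subdomains, the jumps, and the compressibility, and contain no logarithmic factor. The setup and each application take $O(N)$ operations for $N$ elements, apart from sparse coarse problems with at most seven unknowns per subdomain. The main tool is a new estimate for the smoothed aggregation V-cycle. Under the weak approximation property alone, the condition number grows at most linearly with the number of levels for the usual coarsening. A small change in the coarsening schedule makes it bounded and keeps the cost linear. This also gives an optimal multigrid method for conforming elements with coefficient jumps that no coarse mesh resolves.
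\end{abstract}

\section{Introduction}

Mixed finite element (MFE) methods with weakly imposed stress symmetry \cite{AFW,CGG} conserve momentum on each element and do not lock. Their use on large problems depends on fast algebraic solvers. Khattatov and Yotov \cite{KY} introduced non-overlapping domain decomposition and mortar formulations of these methods. They reduced the discrete equations to a positive definite interface problem with condition number $O(h^{-1})$. They also observed that the iteration count grows with the number of subdomains, and left preconditioning to later work. The underlying question is whether such systems can be solved with work proportional to their size, for the materials and subdomain shapes that occur in practice.

Iterative substructuring gives a partial answer. For subdomains of diameter $H$ it yields condition numbers $O((1+\log(H/h))^2)$ that are robust to coefficient jumps \cite{TW}; see \cite{PY} for mortar MFE methods, \cite{GPW} for almost incompressible elasticity, and \cite{BDMT} for hybrid discretizations. The logarithms are really present in the classical algorithms \cite{BH}, and exact subdomain solves have superlinear cost. Most of this theory also assumes polyhedral subdomains of simple shape. Polylogarithmic bounds for John or uniform subdomains were obtained in the plane in \cite{DKW,KRW}; see \cite{Widlund} for a survey and \cite{CH} for recent work on irregular subdomains. Spectral coarse spaces \cite{GenEO} guarantee a prescribed condition number for any partition, at the price of local eigenvalue problems and local direct solves.

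Multilevel methods avoid large local solves, but their robustness is understood under other restrictions. The estimates in \cite{AV,XZhu} require a coarsest mesh that resolves the jumps, and those in \cite{SVZ} require weighted Poincar\'e inequalities, which hold for quasi-monotone coefficients. The methods in \cite{NN,Willems} enforce a convergence rate adaptively, and the size of the resulting hierarchy is not known beforehand in general. Nearly linear solvers are available for scalar problems \cite{BHV,ST}, and for rough coefficients of bounded contrast \cite{Owhadi}. For mixed elasticity we mention the auxiliary space preconditioner in \cite{CHH} and the two-grid method in \cite{FZ}. Smoothed aggregation \cite{VMB} is a standard algebraic multigrid method for elasticity and needs no coarse meshes. Its multilevel convergence bounds grow polynomially with the number of levels \cite{VBM,BVV}.

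In this paper we remove these restrictions together. We assume that the subdomains are John domains of comparable diameters, with quasi-uniform grids, and that the shear modulus varies by a bounded factor inside each of them. Nothing else is assumed about the shapes of the interfaces, the way in which they meet, the size or pattern of the jumps, or the Lam\'e coefficient $\lambda\ge0$. We prove the following.
\begin{itemize}
\item The interface problem of \cite{KY} has a preconditioner with a uniformly bounded condition number (Theorem~\ref{thm:interface}).
\item The full system can be solved to relative accuracy $\varepsilon$ in $O(\log(2/\varepsilon))$ iterations, without any subdomain solves (Theorem~\ref{thm:full}).
\item In both cases the setup and each application of the preconditioner cost $O(N)$ operations, plus the solution of sparse coarse problems with at most four unknowns per subdomain in two dimensions and seven in three.
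\end{itemize}
To our knowledge, no solver with these properties was known even for scalar diffusion with conforming elements, which is covered by Corollary~\ref{cor:conf}.

The results rest on an algebraic estimate for the smoothed aggregation V-cycle (Theorem~\ref{thm:vcycle}). An identity on each level telescopes, and leaves only a weighted sum of squared aggregation errors. For the usual coarsening this gives a bound that is linear in the number of levels. If the aggregates on the intermediate levels are kept slightly smaller than usual, the sum converges, and the matrices remain sparse enough for linear cost. No elliptic regularity is used, and the only approximation property needed is the weak one. We verify it independently of the coefficients, with aggregates that follow the John curves of the subdomains.

The V-cycle and its smoothing polynomial are those of \cite{VMB,VBM}, and our identity is in the spirit of the Xu--Zikatanov identity \cite{XZ}. The idea of working harder on coarse levels to make errors summable appears in the variable V-cycle \cite{BP} and in sparsified Cholesky factorization \cite{KLPSS}. Chains of cubes are a classical tool on John domains \cite{Bojarski}, and the separation of one pressure per subdomain is familiar from substructuring \cite{GPW}.

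Two limitations should be noted. We treat fine scale mortar spaces, and not the coarse scale mortars that are also studied in \cite{KY}. As usual in domain decomposition, the coarse problem is solved directly and its cost is counted separately.

Section 2 describes the problem, the assumptions, and the MFE method. In Section 3 the method is reduced to facet unknowns. The V-cycle is constructed and analyzed in Section 4. Section 5 treats the incompressible limit and proves the main results.

\section{Formulation of the method}

\subsection{Model problem}
Let $\Om\subset\R^d$, $d=2,3$, be a bounded connected polyhedral domain with $\partial\Om=\G_D\cup\G_N$, where $\G_D$ has positive measure. We write $\M$ for the $d\times d$ matrices, $\N$ for the skew-symmetric ones, and $\RM=\{x\mapsto b+\xi x: b\in\R^d,\ \xi\in\N\}$ for the rigid body motions. The stress $\sigma$ and the displacement $u$ satisfy
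\[
A\sigma=\epsilon(u),\quad \dvr\sigma=f\ \text{ in }\Om,\qquad u=g_D\ \text{ on }\G_D,\qquad \sigma n=0\ \text{ on }\G_N,
\]
where $\epsilon(u)$ is the symmetric gradient. With $\dev\tau=\tau-d^{-1}(\tr\tau)I$, the compliance tensor is
\begin{equation}\label{A-def}
A\tau=\frac1{2\mu}\dev\tau+\frac{\tr\tau}{d(2\mu+d\lambda)}\,I,\qquad \tau\in\M .
\end{equation}
The $L^2$ inner product is $(\cdot,\cdot)_G$ on a volume and $\gnp{\cdot}{\cdot}_G$ on a surface, and $\|\cdot\|_G$ is the corresponding norm. The subscript $\Om$ is omitted. Polynomials of degree at most $k$ are denoted by $P_k$.

\subsection{Subdomains and grids}
Let $\Om_1,\dots,\Om_n$ be disjoint domains whose closures cover $\overline\Om$. Each $\Om_i$ is the interior of the union of the closed elements of a conforming simplicial grid $\T_i$. A facet is a $(d-1)$-dimensional side of an element. Each boundary facet of $\T_i$ lies in $\G_D$, in $\G_N$, or in the boundary of one other subdomain. The union of those lying in $\partial\Om_j$ is the face $\G_{i,j}=\G_{j,i}$. We set $\G_i=\bigcup_j\G_{i,j}$, $\G=\bigcup_i\G_i$, and $\delta_i(x)=\dist(x,\partial\Om_i)$. The grids need not match on $\G$. Our assumptions are as follows.

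\begin{itemize}
\item[(H1)] Every element has diameter at most $h$ and contains a ball of radius $h/C_T$.
\item[(H2)] We have $H/C_H\le\diam\Om_i\le H$, and $\Om_i$ is a John domain with constant $C_J$. That is, there is a point $x_i\in\Om_i$ to which every $x\in\Om_i$ can be joined by a curve $\zeta$ in $\Om_i$, parametrized by arc length from $x$, with $\delta_i(\zeta(t))\ge t/C_J$.
\item[(H3)] The coefficients $\mu>0$ and $\lambda\ge0$ are constant on each element, and there are numbers $\alpha_i>0$ such that $\alpha_i/C_\mu\le\mu\le\alpha_i$ in $\Om_i$.
\end{itemize}

The numbers $\alpha_i$ and the function $\lambda$ are arbitrary. Condition (H2) allows narrow slits and boundaries of snowflake type. Two subdomains may touch at a point, along a curve, or in any number of small patches.

We fix a polynomial degree $k\ge1$. Throughout, $C$ and the constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $d$, $k$, $C_T$, $C_H$, $C_J$ and $C_\mu$. A John curve has length at most $C_J\delta_i(x_i)$, so that
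\begin{equation}\label{inradius}
\diam\Om_i\le2C_J\,\delta_i(x_i).
\end{equation}
Hence the total number of elements is $N\simeq|\Om|h^{-d}\simeq n(H/h)^d$. Operation counts refer to exact arithmetic, with the element matrices given.

We use the following result \cite{ADM,DRS}. If $G$ is a John domain and $q\in L^2(G)$ has mean value zero, then there is $v\in H^1_0(G,\R^d)$ such that
\begin{equation}\label{bogovskii}
\dvr v=q,\qquad \|\nabla v\|_G\le C\|q\|_G,
\end{equation}
where $C$ depends only on $d$ and the John constant. This applies to the subdomains and to the elements.

\subsection{Domain decomposition formulation}
On each subdomain we use the Arnold--Falk--Winther spaces \cite{AFW}. Thus $\X_{h,i}$ consists of the piecewise $P_k$ matrix fields in $H(\dvr;\Om_i,\M)$ with zero normal trace on $\G_N$. The spaces $V_{h,i}$ and $\W_{h,i}$ consist of the piecewise $P_{k-1}$ fields with values in $\R^d$ and $\N$. On each face $\G_{i,j}$ we call the side with the larger of $\alpha_i,\alpha_j$ the stiffer side, breaking ties arbitrarily. The mortar space $\Lambda_h$ consists of the vector functions on $\G$ that are $P_k$ on each facet of the stiffer side.

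The method of \cite{KY} seeks $(\sigma_{h,i},u_{h,i},\gamma_{h,i})\in\X_{h,i}\times V_{h,i}\times\W_{h,i}$, $1\le i\le n$, and $\eta_h\in\Lambda_h$ such that
\begin{align}
&(A\sigma_{h,i},\tau)_{\Om_i}+(u_{h,i},\dvr\tau)_{\Om_i}+(\gamma_{h,i},\tau)_{\Om_i}
=\gnp{\eta_h}{\tau n_i}_{\G_i}+\gnp{g_D}{\tau n_i}_{\partial\Om_i\cap\G_D},\label{dd1}\\
&(\dvr\sigma_{h,i},v)_{\Om_i}=(f,v)_{\Om_i},\qquad(\sigma_{h,i},\xi)_{\Om_i}=0,\label{dd2}\\
&\textstyle\sum_i\gnp{\sigma_{h,i}n_i}{\eta}_{\G_i}=0,\label{dd3}
\end{align}
for all $\tau\in\X_{h,i}$, $v\in V_{h,i}$, $\xi\in\W_{h,i}$ and $\eta\in\Lambda_h$. On matching grids this is Method 1 of \cite{KY}, which is equivalent to the usual MFE method on $\Om$. On non-matching grids it is the mortar method with a fine scale mortar space.

\section{Reduction to facet unknowns}

\subsection{Element problems}
For an element $K$, let $Q_K$ be the $L^2(\partial K)$-projection onto the vector functions that are $P_k$ on each facet. These are exactly the normal traces of $P_k(K,\M)$. Define
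\[
Z_K=\{\tau\in P_k(K,\M):\ \dvr\tau=0,\ (\tau,\xi)_K=0\ \ \forall\xi\in P_{k-1}(K,\N)\}
\]
and, for $w\in L^2(\partial K,\R^d)$,
\[
e_K(w)^2=h^{-1}\min_{r\in\RM}\|Q_Kw-r\|^2_{\partial K},\qquad Dw|_K=|K|^{-1}\gnp{w}{n}_{\partial K}.
\]

\begin{lemma}\label{lem:rigid}
Suppose that $u\in P_{k-1}(K,\R^d)$, $\gamma\in P_{k-1}(K,\N)$ and $w\in L^2(\partial K,\R^d)$ satisfy
\begin{equation}\label{kernel}
(u,\dvr\tau)_K+(\gamma,\tau)_K=\gnp{w}{\tau n}_{\partial K}\qquad\forall\tau\in P_k(K,\M).
\end{equation}
Then there is $r\in\RM$ such that $Q_Kw=r$, $\gamma=\nabla r$, and $u$ is the $L^2(K)$-projection of $r$ onto $P_{k-1}$. Moreover, for every $w$,
\begin{equation}\label{elem-equiv}
\sup_{0\ne\tau\in Z_K}\frac{\gnp{w}{\tau n}_{\partial K}^2}{\|\tau\|_K^2}\simeq e_K(w)^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $k=1$, let $r=u+\gamma(x-x_K)$, with $x_K$ the centroid. Let $k\ge2$. By \eqref{kernel}, each row $z$ of $\nabla u-\gamma$ is orthogonal to all $P_k$ vector fields with zero normal trace. Let $b_0,\dots,b_d$ be the barycentric coordinates. As in \cite{CGG}, we test with $\curl\phi$, where
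\[
\phi=b_0b_1b_2\operatorname{rot}z\quad(d=2),\qquad
\phi=\Big(\prod_{m\ne l}b_m\Big)(\nabla b_l\cdot\curl z)\nabla b_l,\ \ 0\le l\le3\quad(d=3).
\]
In both cases $\phi$ has degree at most $k+1$ and zero (tangential) trace. Integration by parts shows that $z$ is curl-free. Thus $\partial_c\gamma_{ab}$ is symmetric in $b,c$ and antisymmetric in $a,b$, so it vanishes. Hence $\gamma$ is constant and $z\in P_{k-2}$. Testing with $b_lb_m(z\cdot t_{lm})t_{lm}$, where $t_{lm}$ is the edge vector between the vertices $l$ and $m$, gives $z=0$. So $r=u$ is a rigid body motion with $\nabla r=\gamma$.

For every $k$, the left side of \eqref{kernel} now equals $(r,\dvr\tau)_K+(\nabla r,\tau)_K=\gnp{r}{\tau n}_{\partial K}$. Therefore $Q_Kw=r$.

The left side of \eqref{elem-equiv} vanishes if and only if \eqref{kernel} holds for some $u$ and $\gamma$. This happens if and only if $Q_Kw\in\RM$. So both sides are squares of seminorms of $Q_Kw$ with the same kernel. Let $x=F\hat x+x_0$ map a reference simplex onto $K$. The substitutions $\tau=F\hat\tau F^T$ and $w=F^{-T}\hat w$ preserve $Z_K$ and $\RM$, and multiply $\gnp{w}{\tau n}_{\partial K}$ by $|\det F|$. Equivalence of norms on the reference simplex and (H1) give \eqref{elem-equiv}.
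\end{proof}

By the lemma, the equations \eqref{dd1}--\eqref{dd2} posed on a single element, with Dirichlet data $w$ on $\partial K$, have a unique solution. For $f=0$ its stress $\sigma_K(w)\in Z_K$ is determined by
\[
(A\sigma_K(w),\tau)_K=\gnp{w}{\tau n}_{\partial K}\qquad\forall\tau\in Z_K .
\]
Let $\sigma_K^0(w)\in Z_K^0$ be defined in the same way, with $Z_K$ replaced by $Z_K^0=\{\tau\in Z_K:\int_K\tr\tau=0\}$. Set
\[
c_K(w,v)=(A\sigma^0_K(w),\sigma^0_K(v))_K+\frac\mu d\,(Dw,Dv)_K,\qquad\beta=\lambda+\frac\mu d .
\]

\begin{lemma}\label{lem:split}
For $K\in\T_i$,
\begin{align}
&(A\sigma_K(w),\sigma_K(v))_K=c_K(w,v)+(\beta Dw,Dv)_K,\label{split}\\
&c_K(w,w)\simeq\alpha_i\sup_{0\ne\tau\in Z_K}\frac{\gnp{w}{\tau n}_{\partial K}^2}{\|\tau\|_K^2}\simeq\alpha_i\,e_K(w)^2 .\label{c-equiv}
\end{align}
\end{lemma}

\begin{proof}
The splitting $Z_K=Z_K^0\oplus\R I$ is orthogonal both in $L^2(K)$ and with respect to $(A\cdot,\cdot)_K$. By \eqref{A-def},
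\begin{equation}\label{sigma-split}
\sigma_K(w)=\sigma_K^0(w)+(\lambda+2\mu/d)(Dw)I,
\end{equation}
which gives \eqref{split}. For $\tau\in Z_K^0$, take $v$ from \eqref{bogovskii} with $\dvr v=\tr\tau$. Since $(\tau,\nabla v)_K=0$,
\[
\|\tr\tau\|_K^2=-d(\dev\tau,\nabla v)_K\lesssim\|\dev\tau\|_K\|\tr\tau\|_K .
\]
Thus $(A\tau,\tau)_K\simeq\mu^{-1}\|\tau\|_K^2$ on $Z_K^0$, uniformly in $\lambda$. The squared supremum over $Z_K$ is the sum of the one over $Z_K^0$ and $d^{-1}\|Dw\|_K^2$. Together with (H3) and \eqref{elem-equiv}, this proves \eqref{c-equiv}.
\end{proof}

\subsection{The hybrid system and the interface problem}
The \emph{free facets} are the interior facets of the grids $\T_i$, the facets on $\G_N$, and the facets of the stiffer side on each face. We assign each free facet $e$ to one element having $e$ as a facet. On a face we choose the element on the stiffer side. If this element lies in $\Om_i$, we put $\alpha(e)=\alpha_i$.

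Let $Y$ be the space of vector functions that are $P_k$ on each free facet, extended by zero to $\G_D$. Every $w\in Y$ is defined on the boundary of every element. We regard $\Lambda_h$ as the subspace of functions that vanish off $\G$. The inner product and norm in $Y$ are
\begin{equation}\label{mass}
[w,v]=\sum_{e\text{ free}}\alpha(e)h^{-1}\gnp{w}{v}_e,\qquad|w|^2=[w,w].
\end{equation}
Let
\[
c(w,v)=\sum_Kc_K(w,v),\qquad a(w,v)=c(w,v)+(\beta Dw,Dv).
\]
We hybridize as in \cite{AB}, imposing the continuity of normal stress and the Neumann condition by multipliers. By \eqref{split}, the method \eqref{dd1}--\eqref{dd3} is equivalent to finding $w_h\in Y$ such that
\begin{equation}\label{hybrid}
a(w_h,v)=F(v):=-\sum_K\gnp{\bar\sigma_Kn}{v}_{\partial K}\qquad\forall v\in Y .
\end{equation}
Here $\bar\sigma_K$ is the stress of the element problem with load $f$, data $g_D$ on $\G_D$, and zero data on the other facets. We have $\eta_h=w_h|_\G$, and the remaining variables are recovered element by element. Eliminating the unknowns off $\G$ from \eqref{hybrid} gives the interface problem of \cite{KY}, whose quadratic form is
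\begin{equation}\label{interface}
a_\G(\eta,\eta)=\min\{a(w,w):\ w\in Y,\ w=\eta\text{ on }\G\},\qquad\eta\in\Lambda_h .
\end{equation}

\begin{lemma}\label{lem:upper}
The form $c$ is positive definite on $Y$, and $c(w,w)\lesssim|w|^2$.
\end{lemma}

\begin{proof}
By \eqref{c-equiv}, $c_K(w,w)\lesssim\alpha_ih^{-1}\|w\|^2_{\partial K}$ for $K\in\T_i$. Each free facet $e$ that overlaps $\partial K$ has $\alpha(e)\ge\alpha_i$, which gives the upper bound.

If $c(w,w)=0$, then $Q_Kw=r_K\in\RM$ for every $K$. Two rigid body motions that agree on a facet are equal. Hence $r_K=r_i$ for all $K\in\T_i$. On a face with stiffer side $i$ we have $w=r_i$, so that $r_j=r_i$. Since $\Om$ is connected and $w=0$ on $\G_D$, all $r_i$ vanish, and so does $w$.
\end{proof}

The next lemma is a standard averaging argument; compare \cite{Brenner}.

\begin{lemma}\label{lem:companion}
Let $w\in Y$, and let $r_K$ attain the minimum in $e_K(w)$. For each $i$ there is a piecewise linear $U\in H^1(\Om_i,\R^d)$ such that
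\[
\|\epsilon(U)\|^2_{\Om_i}+h^{-2}\sum_{K\in\T_i}\|U-r_K\|_K^2\lesssim\sum_{K\in\T_i}e_K(w)^2 .
\]
\end{lemma}

\begin{proof}
If $K,K'\in\T_i$ share a facet $e$, then $Q_Kw=Q_{K'}w$ on $e$. An inverse inequality gives
\[
\|r_K-r_{K'}\|_{L^\infty(e)}\lesssim h^{1-d/2}\big(e_K(w)+e_{K'}(w)\big).
\]
For each vertex $z$, divide the elements of $\T_i$ containing $z$ into classes that are connected through facets containing $z$. Choose one element $K^*$ in each class, and set $U(z)=r_{K^*}(z)$ on all elements of the class. The resulting piecewise linear function is continuous across interior facets, so it belongs to $H^1(\Om_i,\R^d)$.

A class has $O(1)$ elements. Therefore $|U(z)-r_K(z)|\lesssim h^{1-d/2}\sum_{K'\ni z}e_{K'}(w)$, where the sum is over elements of $\T_i$. This bounds $\|U-r_K\|_K$. The bound on $\epsilon(U)=\epsilon(U-r_K)$ follows by an inverse inequality.
\end{proof}

\section{A uniformly convergent smoothed aggregation V-cycle}

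\subsection{Algebraic analysis}\label{sec:alg}
In this subsection $Y_0$ is any finite-dimensional space with inner product $[\cdot,\cdot]$ and norm $|\cdot|$. Let $Y_0\supset Y_1\supset\dots\supset Y_J$ be subspaces, $J\ge1$, with orthogonal projections $\Pi_j$. Let $L$ be symmetric and positive definite on $Y_0$, with $L\le\rho I$. Put $L_0=L$ and $\rho_j=9^{-j}\rho$, and define, for $0\le j<J$,
\begin{equation}\label{galerkin}
\omega_j=\frac4{3\rho_j},\qquad S_j=I-\omega_jL_j\ \text{ on }Y_j,\qquad L_{j+1}=\Pi_{j+1}S_jL_jS_j\big|_{Y_{j+1}} .
\end{equation}
So $L_{j+1}$ is the Galerkin operator for the smoothed prolongation $S_j:Y_{j+1}\to Y_j$. Since $0\le x(1-4x/3)^2\le1/9$ on $[0,1]$, induction gives
\begin{equation}\label{spec}
0\le L_j\le\rho_jI .
\end{equation}
The operators $L_j$ with $j\ge1$ may be singular, and $L_j^+$ denotes the pseudoinverse.

\medskip\noindent
\textbf{Algorithm 1 (V-cycle).} Set $B_J=L_J^+$. For $j<J$ and $g\in Y_j$, compute $B_jg=x$ as follows.
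\begin{enumerate}
\item Relax: $x=\omega_jg$.
\item Correct: $x\leftarrow x+S_jB_{j+1}\Pi_{j+1}S_j(g-L_jx)$.
\item Relax: $x\leftarrow x+\omega_j(g-L_jx)$.
\end{enumerate}

We write $B=B_0$. Combining the three steps, we find
\begin{equation}\label{recursion}
B_j=R_j+S_j^2B_{j+1}\Pi_{j+1}S_j^2,\qquad R_j=\frac8{3\rho_j}\Big(I-\frac2{3\rho_j}L_j\Big),\qquad R_jL_j=I-S_j^2 .
\end{equation}
By \eqref{spec} each $R_j$ is positive definite. Hence $B$ is symmetric and positive definite.

\begin{theorem}\label{thm:vcycle}
For all $u\in Y_0$,
\begin{equation}\label{vcycle}
[Lu,u]\le[B^{-1}u,u]\le[Lu,u]+\frac38\sum_{j=0}^{J-1}\rho_j\,|\Pi_ju-\Pi_{j+1}u|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Given $g\in Y_0$, let $g_0=g$ and $g_{j+1}=\Pi_{j+1}S_j^2g_j$. By \eqref{recursion},
\begin{equation}\label{Bgg}
[Bg,g]=\sum_{j<J}[R_jg_j,g_j]+[L_J^+g_J,g_J].
\end{equation}
Suppose that $g_j=L_jx$ for some $x\in Y_j$, as is the case for $j=0$. Since $L_jS_j^2\ge0$, we have for all $v\in Y_{j+1}$
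\[
2[g_{j+1},v]-[L_{j+1}v,v]=2[L_jS_j^2x,v]-[L_jS_j^2v,v]\le[L_jS_j^2x,x].
\]
The supremum over $v$ is finite, so $g_{j+1}$ is in the range of $L_{j+1}$, and the supremum equals $[L_{j+1}^+g_{j+1},g_{j+1}]$. Also $[R_jg_j,g_j]=[L_j(I-S_j^2)x,x]$. Adding these relations, we get
\[
[R_jg_j,g_j]+[L_{j+1}^+g_{j+1},g_{j+1}]\le[L_jx,x]=[L_j^+g_j,g_j].
\]
By induction, $g_J$ is in the range of $L_J$, and \eqref{Bgg} gives $B\le L^{-1}$. This is the first inequality in \eqref{vcycle}.

For the second, put $u_j=\Pi_ju$, $y_j=u_j-S_j^2u_{j+1}$ and $d_j=u_j-u_{j+1}$. All three belong to $Y_j$. Since $[g_j,u_j]=[g_j,y_j]+[g_{j+1},u_{j+1}]$, we have
\[
[g,u]=\sum_{j<J}[g_j,y_j]+[g_J,u_J].
\]
The Cauchy--Schwarz inequality and \eqref{Bgg} yield
\begin{equation}\label{cs}
[g,u]^2\le[Bg,g]\Big(\sum_{j<J}[R_j^{-1}y_j,y_j]+[L_Ju_J,u_J]\Big).
\end{equation}
The key step is the identity
\begin{equation}\label{identity}
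[R_j^{-1}y_j,y_j]+[L_{j+1}u_{j+1},u_{j+1}]=[L_ju_j,u_j]+[R_j^{-1}S_j^2d_j,d_j].
\end{equation}
To prove it, expand $u_j$ and $u_{j+1}$ in an orthonormal eigenbasis of $L_j$ in $Y_j$, and recall that $[L_{j+1}u_{j+1},u_{j+1}]=[L_jS_j^2u_{j+1},u_{j+1}]$. Consider one eigenvector. Let $a$ and $b$ be the coefficients of $u_j$ and $u_{j+1}$, and let $s$ be the eigenvalue of $S_j^2$. After multiplication by the eigenvalue of $R_j$, and because $R_jL_j=I-S_j^2$, the identity becomes
\[
(a-sb)^2+(1-s)sb^2=(1-s)a^2+s(a-b)^2 .
\]
Both sides equal $a^2-2sab+sb^2$.

The eigenvalues of $R_j^{-1}S_j^2$ have the form $\frac38\rho_j(1-4x/3)^2/(1-2x/3)$ with $x\in[0,1]$. They are at most $\frac38\rho_j$. Summing \eqref{identity} over $j$, we see that the last factor in \eqref{cs} is bounded by the right side of \eqref{vcycle}. It remains to take $g=B^{-1}u$.
\end{proof}

Now let $Y_0=Y^{(0)}\supset Y^{(1)}\supset\dots\supset Y^{(J)}$ be spaces with the \emph{weak approximation property} of \cite{VBM},
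\begin{equation}\label{wap}
\min_{v\in Y^{(m)}}|u-v|^2\le C_W\,9^m\rho^{-1}[Lu,u],\qquad u\in Y_0,\quad 0\le m\le J .
\end{equation}
We call $m$ the scale, to distinguish it from the level $j$ of the V-cycle. The usual choice is $Y_j=Y^{(j)}$. We use instead
\begin{equation}\label{schedule}
Y_j=Y^{(m_j)},\qquad m_j=j-\big\lfloor\tfrac14\min(j,J-j)\big\rfloor .
\end{equation}
This schedule satisfies
\begin{equation}\label{sched-prop}
m_0=0,\quad m_J=J,\quad 0\le m_{j+1}-m_j\le2,\quad m_j\ge\tfrac34j,\quad\sum_j3^{m_j-j}\le12,\quad\sum_j9^{m_j-j}\le9 .
\end{equation}

\begin{corollary}\label{cor:wap}
Assume \eqref{wap}. For the choice $Y_j=Y^{(j)}$ we have $\cond(BL)\le1+\frac{27}8C_WJ$. For the choice \eqref{schedule} we have, for every number of levels,
\[
\cond(BL)\le1+31\,C_W .
\]
\end{corollary}

\begin{proof}
The spaces are nested, so $|\Pi_ju-\Pi_{j+1}u|\le|u-\Pi_{j+1}u|$. If $Y_j=Y^{(m_j)}$, then \eqref{vcycle} and \eqref{wap} give $\cond(BL)\le1+\frac{27}8C_W\sum_{j=1}^J9^{m_j-j}$.
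\end{proof}

\begin{remark}
The schedule \eqref{schedule} lags behind the usual one in the middle of the hierarchy and catches up at the end. The lag makes the sum in \eqref{vcycle} converge. We show below that it is small enough for linear cost, and that catching up restores a bounded stencil on the coarsest level.
\end{remark}

\subsection{Aggregates on John subdomains}
Intersecting a subdomain with the cells of a coarse lattice does not give suitable aggregates. Such an intersection may contain pieces that are joined only far away, or through a narrow neck. We therefore attach each element to a large cube inside its subdomain, through a sequence of cubes of increasing size.

For $m\in\mathbb Z$, let $\ell_m=3^mh/(4C_T)$, and let $\Qc_m$ be the closed cubes of the lattice $\ell_m\mathbb Z^d$. A cube $Q$ is \emph{interior} to $\Om_i$ if the concentric closed cube $3Q$ of triple side lies in $\Om_i$. Since $2\sqrt d<4$,
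\begin{equation}\label{interior}
x\in\Om_i,\ \ \delta_i(x)\ge4\ell_m\quad\Longrightarrow\quad\text{every cube of $\Qc_m$ containing $x$ is interior to }\Om_i .
\end{equation}
Likewise, by (H1), for each element $K$ we can choose $Q_0(K)\in\Qc_0$ with $3Q_0(K)$ inside $K$.

Let $J\ge1$ be the smallest positive integer such that some subdomain has no interior cube in $\Qc_J$. Then $\ell_{J-1}\le H$, while \eqref{inradius} and \eqref{interior} give $\ell_J\gtrsim H$. Thus
\begin{equation}\label{J}
3^Jh\simeq H .
\end{equation}
For each $i$ fix a cube $Q^i\in\Qc_{J-1}$ interior to $\Om_i$. Let $m_*$ be the smallest integer with $3^{m_*}\ge4(1+C_J)$.

\begin{lemma}\label{lem:chain}
Let $Q\in\Qc_m$ be interior to $\Om_i$, with $0\le m\le J-1$. There is a chain of $O(1)$ cubes of $\Qc_{m-m_*}$, all interior to $\Om_i$ and each meeting the next, whose first member meets $Q$ and whose last member meets a cube $Q'$. Here $Q'\in\Qc_{m+1}$ is interior to $\Om_i$ if $m<J-1$, and $Q'=Q^i$ if $m=J-1$.
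\end{lemma}

\begin{proof}
Let $\zeta$ be a John curve starting at the center of an interior cube of side at least $\ell_m$. Then
\[
\delta_i(\zeta(t))\ge\max(\ell_m-t,\,t/C_J)\ge\frac{\ell_m}{1+C_J}\ge4\ell_{m-m_*} .
\]
By \eqref{interior}, all cubes of $\Qc_{m-m_*}$ that meet $\zeta$ are interior. It therefore suffices to join $Q$ to $Q'$ by pieces of such curves with total length $O(\ell_m)$.

Let $m<J-1$ and $t_*=4C_J\ell_{m+1}$. If $\delta_i(x_i)\ge4\ell_{m+1}$, follow the curve from the center of $Q$ until it has length $t_*$ or reaches $x_i$. At the endpoint $\delta_i\ge4\ell_{m+1}$, and \eqref{interior} provides $Q'$. If $\delta_i(x_i)<4\ell_{m+1}$, all John curves are shorter than $t_*$. Then we take any interior cube $Q'\in\Qc_{m+1}$ and join the centers of $Q$ and $Q'$ through $x_i$.

For $m=J-1$ we join the centers of $Q$ and $Q^i$ through $x_i$. The length is at most $2C_JH\lesssim\ell_m$, by \eqref{J}.
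\end{proof}

For each such $Q$ choose one cube $Q'$ as in the lemma and call it the parent of $Q$. Define $Q_{m+1}(K)$ to be the parent of $Q_m(K)$, for $0\le m<J$. An \emph{aggregate of scale $m$} is a maximal set of elements with the same $Q_m(K)$, and we identify it with their union. The aggregates are nested. Those of scale $0$ are the elements, and those of scale $J$ are the subdomains.

\begin{lemma}\label{lem:agg}
Let $0\le m\le J$.
\begin{itemize}
\item[(a)] Aggregates of scale $m$ have diameter $O(3^mh)$. There are $O(3^{-md}N)$ of them, and a ball of radius $t\ge3^mh$ meets $O((t/(3^mh))^d)$ of them. The aggregates of all scales can be constructed in $O(N)$ operations.
\item[(b)] For $U\in H^1(\Om_i,\R^d)$ there are $r_P\in\RM$, one for each aggregate $P$ of scale $m$ in $\Om_i$, such that
\[
\sum_P\|U-r_P\|_P^2\lesssim9^mh^2\,\|\epsilon(U)\|_{\Om_i}^2 .
\]
The same holds for scalar $U$, with constants $r_P$ and with $\nabla U$ in place of $\epsilon(U)$.
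\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:chain}, $\dist(K,Q_m(K))\lesssim\sum_{l<m}\ell_l\lesssim\ell_m$. The cubes belonging to different aggregates of scale $m$ have disjoint interiors, lie in $\Om$, and have side comparable to $3^mh$. The three geometric bounds follow by comparing volumes.

For the construction, first mark the cubes of $\Qc_{-m_*}$ that lie in $\Om_i$. These are the cubes that meet an element of $\T_i$ but no boundary facet, so $O(1)$ tests per element suffice. A larger cube lies in $\Om_i$ if and only if its $3^d$ subcubes do. A cube is interior if and only if it and its neighbors lie in $\Om_i$. For $m<J-1$, a parent is found by a breadth-first search through the interior cubes of $\Qc_{m-m_*}$. By Lemma~\ref{lem:chain} this search visits $O(1)$ cubes. The total work is $O(\sum_m3^{-md}N)=O(N)$.

(b) For an interior cube $Q$ of side $\ell$, let $r_Q$ be the $L^2(3Q)$-projection of $U$ onto $\RM$. The Korn and Poincar\'e inequalities on a cube give $\|U-r_Q\|_{3Q}\lesssim\ell\|\epsilon(U)\|_{3Q}$. If two interior cubes $Q,\tilde Q$ meet and $\tilde Q$ is not larger than $Q$, then $\tilde Q\subset3Q$. Hence
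\[
\|r_Q-r_{\tilde Q}\|_{\tilde Q}\lesssim\ell\,\|\epsilon(U)\|_{3Q\cup3\tilde Q}.
\]
Apply this along the chain from $Q_l(K)$ to $Q_{l+1}(K)$. All its cubes have side comparable to $\ell_l$ and lie within distance $O(\ell_l)$ of $K$. Since the differences are affine functions, we obtain for $x\in K$
\[
|r_{Q_l(K)}(x)-r_{Q_{l+1}(K)}(x)|^2\lesssim\ell_l^{2-d}\int_{\{y\in\Om_i:\,|y-x|\le C\ell_l\}}|\epsilon(U)|^2\,dy .
\]
Integration over $x\in\Om_i$ and Fubini's theorem give
\[
\sum_{K\in\T_i}\|r_{Q_l(K)}-r_{Q_{l+1}(K)}\|_K^2\lesssim\ell_l^2\,\|\epsilon(U)\|^2_{\Om_i}.
\]
Moreover, $\|U-r_{Q_0(K)}\|_K\lesssim h\|\epsilon(U)\|_K$. This follows from the Korn and Poincar\'e inequalities on $K$, because $3Q_0(K)\subset K$ has size comparable to $h$. Take $r_P=r_{Q_m(K)}$ for $K\subset P$. The claim follows from the triangle inequality and $h+\sum_{l<m}\ell_l\lesssim3^mh$. The scalar case is identical.
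\end{proof}

\subsection{Convergence and cost}
We apply Section~\ref{sec:alg} to $Y_0=Y$ with the inner product \eqref{mass} and the operator $L$ defined by $[Lw,v]=c(w,v)$. In an orthonormal basis of functions supported on single facets, the matrix of $L$ has $O(1)$ nonzero entries per row. By Lemma~\ref{lem:upper} these entries are bounded. We take for $\rho$ the largest absolute row sum, so that $L\le\rho I$ and $\rho\lesssim1$.

Let $Y^{(0)}=Y$. For $1\le m\le J$, let $Y^{(m)}$ consist of the $w\in Y$ that coincide, for each aggregate $P$ of scale $m$, with one rigid body motion on all free facets assigned to elements of $P$. From now on $B$ is the V-cycle with the schedule \eqref{schedule}.

\begin{theorem}\label{thm:B}
Under {\rm(H1)--(H3)},
\begin{equation}\label{B-equiv}
C^{-1}L^{-1}\le B\le L^{-1}.
\end{equation}
The matrices $L_j$ can be computed in $O(N)$ operations. One application of $B$ takes $O(N)$ operations and one solve with $L_J$. The matrix $L_J$ has order at most $\frac12d(d+1)n$, with $O(1)$ nonzero entries per row.
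\end{theorem}

\begin{proof}
We first verify \eqref{wap} for $m\ge1$. Given $w\in Y$, take $U$ in each subdomain from Lemma~\ref{lem:companion}, and $r_P$ from Lemma~\ref{lem:agg}(b). Let $e$ be a free facet assigned to an element $K\subset P$. Then $w=Q_Kw$ on $e$. By an inverse trace inequality for $r_K-r_P$,
\[
h^{-1}\|w-r_P\|_e^2\lesssim e_K(w)^2+h^{-2}\|r_K-U\|_K^2+h^{-2}\|U-r_P\|_K^2 .
\]
If $K\in\T_i$, then $\alpha(e)=\alpha_i$. We multiply by $\alpha_i$, sum over $e$, and use the two lemmas and \eqref{c-equiv}. The result is
\[
\min_{v\in Y^{(m)}}|w-v|^2\lesssim9^m\sum_i\alpha_i\sum_{K\in\T_i}e_K(w)^2\simeq9^mc(w,w).
\]
So \eqref{wap} holds with $C_W\lesssim\rho\lesssim1$. Theorem~\ref{thm:vcycle} and Corollary~\ref{cor:wap} give \eqref{B-equiv}.

We represent $Y_j$ in an orthonormal basis with $O(1)$ functions for each aggregate of scale $m_j$. By Lemma~\ref{lem:agg}(a), each aggregate is a union of $O(1)$ aggregates of the preceding scale. The bases and the sparse inclusion matrices are therefore obtained by orthogonalizations of bounded size, at total cost $O(N)$.

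Let $t_j$ be the largest distance between two aggregates coupled by $L_j$, so that $t_0\lesssim h$. The operator $S_jL_jS_j$ is a cubic polynomial in $L_j$. It couples two aggregates through at most two intermediate ones, whence
\[
t_{j+1}\le3t_j+C3^{m_j}h .
\]
By \eqref{sched-prop},
\begin{equation}\label{range}
t_j\le3^j\Big(t_0+Ch\sum_l3^{m_l-l}\Big)\lesssim3^jh .
\end{equation}
By Lemma~\ref{lem:agg}(a), the order $N_j$ of $L_j$ and the number $z_j$ of nonzero entries per row of $L_j$, $L_j^2$ and $L_j^3$ satisfy
\[
N_j\lesssim3^{-dm_j}N,\qquad z_j\lesssim3^{d(j-m_j)} .
\]
The work on level $j$ is $O(N_jz_j)$ in the V-cycle and $O(N_jz_j^2)$ in the sparse products \eqref{galerkin}. Since $m_j\ge3j/4$,
\[
N_jz_j\lesssim3^{-dj/2}N,\qquad N_jz_j^2\lesssim3^{-dj/4}N .
\]
Both bounds sum to $O(N)$. Finally $m_J=J$, so $z_J=O(1)$, and $Y_J$ has one rigid body motion for each subdomain with an assigned facet.
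\end{proof}

The same construction applies to conforming elements.

\begin{corollary}\label{cor:conf}
Assume {\rm(H1)--(H3)} and that the grids match. Consider continuous Lagrange elements of degree $k$, vanishing on $\G_D$, for the scalar form $(\mu\nabla u,\nabla v)$ or for the elasticity form $(2\mu\,\epsilon(u),\epsilon(v))+(\lambda\dvr u,\dvr v)$ with $\lambda\lesssim\mu$. Algorithm 1 with the schedule \eqref{schedule} reduces the error in the energy norm by a factor at most $1-1/C$ per cycle. Its cost is as in Theorem~\ref{thm:B}. In the scalar case there is at most one coarse unknown per subdomain.
\end{corollary}

\begin{proof}
Assign each node $z$ off $\G_D$ to an element containing it, in a subdomain with the largest $\alpha_i$, and call this value $\alpha(z)$. Use the inner product $[u,v]=\sum_z\alpha(z)h^{d-2}u(z)\cdot v(z)$. An inverse inequality gives $L\lesssim I$. Define $Y^{(m)}$ as before, with nodes in place of facets and, in the scalar case, constants in place of $\RM$. If $z$ is assigned to $K\subset P$, then $h^{d-2}|u(z)-r_P(z)|^2\lesssim h^{-2}\|u-r_P\|_K^2$. Hence \eqref{wap} follows from Lemma~\ref{lem:agg}(b) with $U=u$. The rest of the proof of Theorem~\ref{thm:B} is unchanged, and \eqref{B-equiv} gives the contraction factor.
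\end{proof}

\section{Condition number analysis for the mixed method}

\subsection{The pressure and the coarse problem}
It remains to treat the term $(\beta Dw,Dv)$ in $a$, which is unbounded relative to $c$ as $\lambda/\mu\to\infty$. Let $\Pc$ be the space of elementwise constant functions, and $\Pc_0$ the subspace of functions that are constant on each subdomain. For $q\in\Pc$ we write $q=\bar q+q'$, where $\bar q\in\Pc_0$ consists of the subdomain means. Define $G:\Pc\to Y$ by $[Gq,v]=(q,Dv)$ for all $v\in Y$, and put
\[
\|q\|_\alpha^2=\sum_i\alpha_i^{-1}\|q\|_{\Om_i}^2,\qquad|g|^2_{L^{-1}}=[L^{-1}g,g],\qquad|g|_B^2=[Bg,g].
\]
For $g\in\Lambda_h$ and $q\in\Pc$, let
\[
E(g,q)=|g-Gq|^2_{L^{-1}}+(\beta^{-1}q,q),\qquad E_B(g,q)=|g-Gq|^2_B+(\beta^{-1}q,q).
\]

\begin{lemma}\label{lem:pressure}
For all $g\in\Lambda_h$ and $q\in\Pc$,
\[
E(g,q)\simeq\|q'\|_\alpha^2+E_B(g,\bar q).
\]
\end{lemma}

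\begin{proof}
We have $c(v,v)\ge(d^{-1}\mu Dv,Dv)$ and $\beta\ge\mu/d$. Hence
\begin{equation}\label{p-upper}
E(0,q')\lesssim\|q'\|_\alpha^2 .
\end{equation}
By \eqref{bogovskii}, there are $v_i\in H^1_0(\Om_i,\R^d)$ with $\dvr v_i=\alpha_i^{-1}q'$ and $\|\nabla v_i\|_{\Om_i}\lesssim\alpha_i^{-1}\|q'\|_{\Om_i}$. Let $w\in Y$ be the $L^2$-projection of $v_i$ on the interior facets of each $\T_i$, and zero on all other facets. Then $Dw=\alpha_i^{-1}q'$ in $\Om_i$. For $K\in\T_i$ and $\tau\in Z_K$ we have $\gnp{w}{\tau n}_{\partial K}=(\nabla v_i,\tau)_K$. So \eqref{c-equiv} gives $c(w,w)\lesssim\|q'\|_\alpha^2$.

Since $w$ vanishes on $\G$, we have $[g,w]=0$. Also $(\bar q,Dw)=0$. Therefore
\[
\|q'\|_\alpha^2=[Gq-g,w]\le|g-Gq|_{L^{-1}}\,c(w,w)^{1/2},
\]
which shows that
\begin{equation}\label{p-lower}
\|q'\|_\alpha^2\lesssim E(g,q).
\end{equation}
The function $E^{1/2}$ is a norm of the pair $(g,q)$, so
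\[
\big|E(g,q)^{1/2}-E(g,\bar q)^{1/2}\big|\le E(0,q')^{1/2}.
\]
Together with \eqref{p-upper} and \eqref{p-lower}, this gives $E(g,q)\simeq\|q'\|_\alpha^2+E(g,\bar q)$. Finally, $E\simeq E_B$ by \eqref{B-equiv}.
\end{proof}

Both preconditioners require solves with the positive definite form
\[
s_0(\bar p,\bar q)=[BG\bar p,G\bar q]+(\beta^{-1}\bar p,\bar q),\qquad\bar p,\bar q\in\Pc_0 .
\]
Its $n\times n$ matrix is dense in general, but it need not be formed.

\begin{lemma}\label{lem:coarse}
A linear system for $s_0$ reduces to a system of order at most $(\frac12d(d+1)+1)n$ with $O(1)$ nonzero entries per row. The matrix of this system can be computed in $O(N)$ operations.
\end{lemma}

\begin{proof}
Let $T_0=I$ and $T_j=S_0^2S_1^2\cdots S_{j-1}^2:Y_j\to Y$. By \eqref{recursion},
\[
B=B_{\rm loc}+T_JL_J^+T_J^*,\qquad B_{\rm loc}=\sum_{j<J}T_jR_jT_j^* .
\]
Let $\Psi$ be the matrix of $T_J^*G$ on $\Pc_0$, and let $\Theta$ be the matrix of $[B_{\rm loc}G\bar p,G\bar q]+(\beta^{-1}\bar p,\bar q)$. The matrix of $s_0$ is $\Theta+\Psi^TL_J^+\Psi$. The proof of Theorem~\ref{thm:vcycle} shows that the range of $T_J^*$ lies in that of $L_J$. Thus the system for $s_0$ with right side $y$ is equivalent to
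\begin{equation}\label{coarse}
\begin{pmatrix}L_J&-\Psi\\ \Psi^T&\Theta\end{pmatrix}\begin{pmatrix}x\\ \bar p\end{pmatrix}=\begin{pmatrix}0\\ y\end{pmatrix}.
\end{equation}
This system is consistent and determines $\bar p$ uniquely, also when $L_J$ is singular.

By \eqref{range} and Lemma~\ref{lem:agg}(a), the operators $T_J^*$ and $B_{\rm loc}$ enlarge supports by at most $C\sum_{j\le J}3^jh\lesssim H$. So $\Psi$ and $\Theta$ couple each subdomain only to the $O(1)$ subdomains within distance $O(H)$. Color the subdomains with $O(1)$ colors, so that subdomains of the same color are coupled to disjoint sets of subdomains. All entries are then obtained by applying $T_J^*G$ and $B_{\rm loc}G$ to the indicator function of each color. Each application is part of a V-cycle and costs $O(N)$ operations.
\end{proof}

By a \emph{coarse solve} we mean a solve with $L_J$ or with \eqref{coarse}. It has at most $4n$ unknowns for $d=2$ and $7n$ for $d=3$.

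\subsection{The interface problem}
Define $A_\G$ on $\Lambda_h$ by $[A_\G\eta,\eta']=a_\G(\eta,\eta')$. The preconditioner $B_\G$ acts on $g\in\Lambda_h$ as follows.

\medskip\noindent
\textbf{Algorithm 2 (interface preconditioner).}
\begin{enumerate}
\item Find $\bar p\in\Pc_0$ such that $s_0(\bar p,\bar q)=[Bg,G\bar q]$ for all $\bar q\in\Pc_0$.
\item Set $B_\G g=\big(B(g-G\bar p)\big)\big|_\G$.
\end{enumerate}

\begin{theorem}\label{thm:interface}
Under {\rm(H1)--(H3)}, the operator $B_\G$ is symmetric and positive definite, and
\[
\cond(B_\G A_\G)\le C,
\]
where $C$ is independent of $h$, $H$, $n$, the numbers $\alpha_i$, and $\lambda$. The setup takes $O(N)$ operations. Each application takes $O(N)$ operations and three coarse solves.
\end{theorem}

\begin{proof}
Step 1 minimizes $E_B(g,\cdot)$ over $\Pc_0$. It follows that $B_\G$ is symmetric and
\[
[B_\G g,g]=\min_{\bar q\in\Pc_0}E_B(g,\bar q).
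\]
For $g\in\Lambda_h$, the value $[g,w]$ depends only on $w|_\G$. By \eqref{interface},
\[
[A_\G^{-1}g,g]=\max_{w\in Y}\big\{2[g,w]-c(w,w)-(\beta Dw,Dw)\big\}.
\]
We substitute $-(\beta Dw,Dw)=\min_{q\in\Pc}\{(\beta^{-1}q,q)-2[Gq,w]\}$. The resulting quadratic function is strictly concave in $w$ and strictly convex in $q$, so the maximum and the minimum may be exchanged. This gives
\[
[A_\G^{-1}g,g]=\min_{q\in\Pc}E(g,q).
\]
By Lemma~\ref{lem:pressure}, the last minimum is equivalent to $\min_{\bar q\in\Pc_0}E_B(g,\bar q)=[B_\G g,g]$. The operation counts follow from Theorem~\ref{thm:B} and Lemma~\ref{lem:coarse}.
\end{proof}

\subsection{The full system}
Each application of $A_\G$ requires exact subdomain solves. To avoid them, we introduce $p_h=\beta Dw_h$ and write \eqref{hybrid} as follows: find $(w_h,p_h)\in Y\times\Pc$ such that
\begin{equation}\label{saddle}
\mathcal K(w_h,p_h;v,q):=c(w_h,v)+(p_h,Dv)+(Dw_h,q)-(\beta^{-1}p_h,q)=F(v)
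\end{equation}
for all $(v,q)\in Y\times\Pc$. The natural norm for this symmetric system is
\[
\|(w,p)\|_*^2=c(w,w)+E(0,p).
\]
In the manner of \cite{MW}, we precondition it by the Riesz map of the inner product whose quadratic form is
\begin{equation}\label{block}
[B^{-1}w,w]+\|p'\|_\alpha^2+s_0(\bar p,\bar p).
\end{equation}
Applying this map consists of one V-cycle, a scaling of the mean-free part of the pressure in each subdomain, and one solve with \eqref{coarse}.

\begin{theorem}\label{thm:full}
Under {\rm(H1)--(H3)}, the eigenvalues of the system \eqref{saddle}, preconditioned by \eqref{block}, lie in $[-C,-1/C]\cup[1/C,C]$. Hence, for $0<\varepsilon<1$, the minimal residual method reduces the error in $\|\cdot\|_*$ by the factor $\varepsilon$ in $O(\log(2/\varepsilon))$ iterations. Including the setup, the work is
\[
O\big(N\log(2/\varepsilon)\big)\ \text{ operations and }\ O\big(\log(2/\varepsilon)\big)\ \text{ coarse solves.}
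\]
All constants are independent of $h$, $H$, $n$, the numbers $\alpha_i$, and $\lambda$.
\end{theorem}

\begin{proof}
The Cauchy--Schwarz inequality gives $|\mathcal K(w,p;v,q)|\le2\|(w,p)\|_*\|(v,q)\|_*$. Given $(w,p)$, let $z=L^{-1}Gp$, so that $E(0,p)=c(z,z)+(\beta^{-1}p,p)$. Then
\[
\mathcal K(w,p;w+z,-p)=c(w,w)+c(w,z)+c(z,z)+(\beta^{-1}p,p)\ge\tfrac12\|(w,p)\|_*^2,
\]
while $\|(w+z,-p)\|_*^2\le3\|(w,p)\|_*^2$. So $\mathcal K$ is bounded and inf-sup stable in $\|\cdot\|_*$, with absolute constants.

By \eqref{B-equiv} and Lemma~\ref{lem:pressure} with $g=0$, the form \eqref{block} is equivalent to $\|(w,p)\|_*^2$. This proves the eigenvalue bounds. It also shows that the preconditioned residual norm is equivalent to the error in $\|\cdot\|_*$. The iteration count follows from the Chebyshev estimate for the minimal residual method. The matrix of \eqref{saddle} has $O(N)$ nonzero entries, and the remaining costs are given by Theorem~\ref{thm:B} and Lemma~\ref{lem:coarse}.
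\end{proof}

\begin{remark}
The norm $\|\cdot\|_*$ controls the error in the stress. In view of \eqref{sigma-split}, an iterate $(\tilde w,\tilde p)$ gives on each element the stress
\[
\tilde\sigma=\bar\sigma_K+\sigma_K^0(\tilde w)+\big(d^{-1}\mu D\tilde w+\tilde p\big)I .
\]
Since $\lambda+2\mu/d\ge\max(\beta,\mu/d)$, we have $(A(\sigma_h-\tilde\sigma),\sigma_h-\tilde\sigma)\le2\|(w_h-\tilde w,p_h-\tilde p)\|_*^2$.
\end{remark}

\begin{remark}
If $n^3\lesssim N$, dense elimination of the coarse problems also costs $O(N)$ operations, and the entire solver has linear complexity. This includes composites with a bounded number of John phases and arbitrary contrasts. It also includes the case $n=1$, which covers the Dirichlet subdomain problems that define the multiscale stress basis in \cite{KY}.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{ADM} {\sc G. Acosta, R. G. Dur\'an, and M. A. Muschietti}, {\em Solutions of the divergence operator on John domains}, Adv. Math., 206 (2006), pp.~373--401.

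\bibitem{AB} {\sc D. N. Arnold and F. Brezzi}, {\em Mixed and nonconforming finite element methods: implementation, postprocessing and error estimates}, RAIRO Mod\'el. Math. Anal. Num\'er., 19 (1985), pp.~7--32.

\bibitem{AFW} {\sc D. N. Arnold, R. S. Falk, and R. Winther}, {\em Mixed finite element methods for linear elasticity with weakly imposed symmetry}, Math. Comp., 76 (2007), pp.~1699--1723.

\bibitem{AV} {\sc O. Axelsson and P. S. Vassilevski}, {\em Algebraic multilevel preconditioning methods, II}, SIAM J. Numer. Anal., 27 (1990), pp.~1569--1590.

\bibitem{BDMT} {\sc S. Badia, J. Droniou, J. Manyer, and J. Tushar}, {\em Analysis of BDDC preconditioners for non-conforming polytopal hybrid discretisation methods}, arXiv:2506.11956, 2025.

\bibitem{Bojarski} {\sc B. Bojarski}, {\em Remarks on Sobolev imbedding inequalities}, in Complex Analysis, Joensuu 1987, Lecture Notes in Math. 1351, Springer, 1988, pp.~52--68.

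\bibitem{BHV} {\sc E. G. Boman, B. Hendrickson, and S. Vavasis}, {\em Solving elliptic finite element systems in near-linear time with support preconditioners}, SIAM J. Numer. Anal., 46 (2008), pp.~3264--3284.

\bibitem{BP} {\sc J. H. Bramble and J. E. Pasciak}, {\em New convergence estimates for multigrid algorithms}, Math. Comp., 49 (1987), pp.~311--329.

\bibitem{Brenner} {\sc S. C. Brenner}, {\em Korn's inequalities for piecewise $H^1$ vector fields}, Math. Comp., 73 (2004), pp.~1067--1087.

\bibitem{BH} {\sc S. C. Brenner and Q. He}, {\em Lower bounds for three-dimensional nonoverlapping domain decomposition algorithms}, Numer. Math., 93 (2003), pp.~445--470.

\bibitem{BVV} {\sc M. Brezina, P. Van\v{e}k, and P. S. Vassilevski}, {\em An improved convergence analysis of smoothed aggregation algebraic multigrid}, Numer. Linear Algebra Appl., 19 (2012), pp.~441--469.

\bibitem{CH} {\sc J. G. Calvo and C. Herrera}, {\em A two-level preconditioner for discontinuous virtual element methods with irregular subdomains}, arXiv:2610.18580, 2026.

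\bibitem{CHH} {\sc L. Chen, J. Hu, and X. Huang}, {\em Fast auxiliary space preconditioners for linear elasticity in mixed form}, Math. Comp., 87 (2018), pp.~1601--1633.

\bibitem{CGG} {\sc B. Cockburn, J. Gopalakrishnan, and J. Guzm\'an}, {\em A new elasticity element made for enforcing weak stress symmetry}, Math. Comp., 79 (2010), pp.~1331--1349.

\bibitem{DRS} {\sc L. Diening, M. R\r{u}\v{z}i\v{c}ka, and K. Schumacher}, {\em A decomposition technique for John domains}, Ann. Acad. Sci. Fenn. Math., 35 (2010), pp.~87--114.

\bibitem{DKW} {\sc C. R. Dohrmann, A. Klawonn, and O. B. Widlund}, {\em Domain decomposition for less regular subdomains: overlapping Schwarz in two dimensions}, SIAM J. Numer. Anal., 46 (2008), pp.~2153--2168.

\bibitem{FZ} {\sc S. Fu and X. Zhong}, {\em A kernel-aware two-grid preconditioner for cell-centered nearly incompressible elasticity}, arXiv:2609.38871, 2026.

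\bibitem{GPW} {\sc P. Goldfeld, L. F. Pavarino, and O. B. Widlund}, {\em Balancing Neumann-Neumann preconditioners for mixed approximations of heterogeneous problems in linear elasticity}, Numer. Math., 95 (2003), pp.~283--324.

\bibitem{KY} {\sc E. Khattatov and I. Yotov}, {\em Domain decomposition and multiscale mortar mixed finite element methods for linear elasticity with weak stress symmetry}, arXiv:1711.09248, 2017.

\bibitem{KRW} {\sc A. Klawonn, O. Rheinbach, and O. B. Widlund}, {\em An analysis of a FETI-DP algorithm on irregular subdomains in the plane}, SIAM J. Numer. Anal., 46 (2008), pp.~2484--2504.

\bibitem{KLPSS} {\sc R. Kyng, Y. T. Lee, R. Peng, S. Sachdeva, and D. A. Spielman}, {\em Sparsified Cholesky and multigrid solvers for connection Laplacians}, in Proc. 48th ACM Symposium on Theory of Computing, 2016, pp.~842--850.

\bibitem{MW} {\sc K.-A. Mardal and R. Winther}, {\em Preconditioning discretizations of systems of partial differential equations}, Numer. Linear Algebra Appl., 18 (2011), pp.~1--40.

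\bibitem{NN} {\sc A. Napov and Y. Notay}, {\em An algebraic multigrid method with guaranteed convergence rate}, SIAM J. Sci. Comput., 34 (2012), pp.~A1079--A1109.

\bibitem{Owhadi} {\sc H. Owhadi}, {\em Multigrid with rough coefficients and multiresolution operator decomposition from hierarchical information games}, SIAM Rev., 59 (2017), pp.~99--149.

\bibitem{PY} {\sc G. Pencheva and I. Yotov}, {\em Balancing domain decomposition for mortar mixed finite element methods}, Numer. Linear Algebra Appl., 10 (2003), pp.~159--180.

\bibitem{SVZ} {\sc R. Scheichl, P. S. Vassilevski, and L. T. Zikatanov}, {\em Multilevel methods for elliptic problems with highly varying coefficients on nonaligned coarse grids}, SIAM J. Numer. Anal., 50 (2012), pp.~1675--1694.

\bibitem{ST} {\sc D. A. Spielman and S.-H. Teng}, {\em Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems}, SIAM J. Matrix Anal. Appl., 35 (2014), pp.~835--885.

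\bibitem{GenEO} {\sc N. Spillane, V. Dolean, P. Hauret, F. Nataf, C. Pechstein, and R. Scheichl}, {\em Abstract robust coarse spaces for systems of PDEs via generalized eigenproblems in the overlaps}, Numer. Math., 126 (2014), pp.~741--770.

\bibitem{TW} {\sc A. Toselli and O. Widlund}, {\em Domain Decomposition Methods: Algorithms and Theory}, Springer, Berlin, 2005.

\bibitem{VBM} {\sc P. Van\v{e}k, M. Brezina, and J. Mandel}, {\em Convergence of algebraic multigrid based on smoothed aggregation}, Numer. Math., 88 (2001), pp.~559--579.

\bibitem{VMB} {\sc P. Van\v{e}k, J. Mandel, and M. Brezina}, {\em Algebraic multigrid by smoothed aggregation for second and fourth order elliptic problems}, Computing, 56 (1996), pp.~179--196.

\bibitem{Widlund} {\sc O. B. Widlund}, {\em Accommodating irregular subdomains in domain decomposition theory}, in Domain Decomposition Methods in Science and Engineering XVIII, Springer, 2009, pp.~87--98.

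\bibitem{Willems} {\sc J. Willems}, {\em Robust multilevel methods for general symmetric positive definite operators}, SIAM J. Numer. Anal., 52 (2014), pp.~103--124.

\bibitem{XZhu} {\sc J. Xu and Y. Zhu}, {\em Uniform convergent multigrid methods for elliptic problems with strongly discontinuous coefficients}, Math. Models Methods Appl. Sci., 18 (2008), pp.~77--105.

\bibitem{XZ} {\sc J. Xu and L. Zikatanov}, {\em The method of alternating projections and the method of subspace corrections in Hilbert space}, J. Amer. Math. Soc., 15 (2002), pp.~573--597.

\end{thebibliography}
\end{document}
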